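# Analytic WKB expansions for excited states of Toeplitz operators, uniformly in the level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deleporte proved that the ground state of a self-adjoint analytic Toeplitz operator at a non-degenerate well is a WKB state up to $O(e^{-cN})$. We prove the corresponding result for excited states, in every dimension, with arbitrary resonances and complex-valued symbols. The domain of the amplitudes and the exponent $c$ do not depend on the level, which may grow like a power of $N$. In the absence of cubic resonances, the dependence of our coefficient bounds on the level is optimal. We also prove Deleporte's conjecture on magnetic WKB series for non-degenerate magnetic wells on surfaces.

## 1. Introduction

Let $X$ be a compact complex manifold of dimension $d$ with a smooth volume form $dV$. Let $L$ be a holomorphic line bundle with a smooth Hermitian metric of positive curvature. Let $S_N$ be the orthogonal projector from $L^2(X,L^N)$ onto the space $\mathcal H_N$ of holomorphic sections. For $f\in C^\infty(X,\mathbb C)$, put $T_N(f)=S_NfS_N$. Its spectrum is always taken on $\mathcal H_N$.

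### Previous results

* Deleporte [D1, Theorem 1] treats real-valued analytic $f$ at a non-degenerate minimum. For the **lowest level** he constructs a WKB quasimode with coefficients bounded by $CR^kk!$ and error $O(e^{-cN})$. He shows that ground states are exponentially close to combinations of these quasimodes. The antecedents are Helffer–Sjöstrand [HS] for Schrödinger operators and Martinez–Sordoni [MS] for pseudodifferential operators. According to [D1], the factorial bound is stated without proof in [MS].
* For **$d=1$**, Réguer [R] describes, with exponentially small error, all eigenvalues in a fixed neighbourhood of an elliptic critical value of a complex analytic symbol. Hitrik–Zworski [HZ] treat pseudodifferential operators on $\mathbb R$. These results use the integrability of one-dimensional systems.
* For $d\ge2$, low-lying excited states of Toeplitz operators are studied in the smooth category in [D2, Ko]. For Schrödinger and pseudodifferential operators, Birkhoff normal forms reach growing quantum numbers, with errors that are $O(h^\infty)$ [S, CV] or at best stretched exponential [BGP].

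To my knowledge, [D1] is the best previous result with error $O(e^{-cN})$ for Toeplitz wells in dimension $d\ge2$.

### Wells and levels

Call $x\in X$ a *well* if:

* $f$, $dV$ and the metric of $L$ are real-analytic near $x$;
* $f(x)=0$ and $df(x)=0$;
* the quadratic part $q$ of $f$ at $x$ has $\operatorname{Re}(\theta q)$ positive definite for some $|\theta|=1$.

At a well, choose coordinates and a holomorphic frame $\mathbf e$ with $|\mathbf e|^2=e^{-\Phi}$ and $\Phi=|z|^2+O(|z|^3)$. Write $q=q(z,\bar z)$. The linear system $\dot z=\partial_\xi q(z,\xi)$, $\dot\xi=-\partial_zq(z,\xi)$ has $d$ eigenvalues $\omega_j$ with $\operatorname{Re}(\theta\omega_j)>0$ (see §2). The *levels* are
$$E_\alpha=\sum_j\omega_j\left(\alpha_j+\tfrac12\right)+\tfrac12\sum_j\partial_j\bar\partial_jq,\qquad\alpha\in\mathbb N^d .$$
Let $A$ be a Jordan form of the system on the invariant subspace belonging to the $\omega_j$, scaled so that its off-diagonal entries have modulus at most $\frac12\min_j\operatorname{Re}(\theta\omega_j)$. Put $H=Az\cdot\partial_z+E_0$.

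Fix a finite set $Z$ of wells. From now on an index $\alpha$ carries the name of its well, and $\Sigma$ is the set of all levels. Let $\gamma(\zeta)$ be the maximum over the wells of the norm of $(H-\zeta)^{-1}$ on polynomials, for the $\ell^1$ norm of the coefficients. If every $A$ is diagonal, then
$$\gamma(\zeta)=1/\operatorname{dist}(\zeta,\Sigma).$$
This is always the case for real $f$, by Williamson's theorem.

For an open disc $\mathbb D$ with $\partial\mathbb D\cap\Sigma=\emptyset$, put
$$I=\{\alpha:E_\alpha\in\mathbb D\},\qquad \mu=1+\sup_{\mathbb D}|\zeta|,\qquad \kappa=1+\sup_{\partial\mathbb D}\gamma+\oint_{\partial\mathbb D}\gamma^2\,|d\zeta| .$$
For example, suppose the matrices $A$ are diagonal, and $\mathbb D$ has radius $\delta\le1$ and is centred at a level at distance at least $2\delta$ from the other points of $\Sigma$. Then $\kappa\asymp1/\delta$.

Let **(NR)** be the condition that $\omega_i+\omega_j\ne\omega_k$ for all $i,j,k$, at each well. Define
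$$\Lambda=\kappa\mu^2\ \text{ if (NR) holds},\qquad \Lambda=\kappa^2\mu^3\ \text{ otherwise}.$$

### New results

**Theorem 1.** There are constants $C,c,\epsilon>0$, a neighbourhood $\mathcal U$ of $Z$, a cutoff $\chi\in C_c^\infty(\mathcal U)$ equal to $1$ near $Z$, and a holomorphic function $\varphi$ on $\mathcal U$ with $\Phi-2\operatorname{Re}\varphi\ge c\operatorname{dist}(\cdot,Z)^2$, **all independent of $\mathbb D$**, such that the following holds for every such disc.

**(a)** There are holomorphic functions $a_{\alpha,k}$ on $\mathcal U$, for $\alpha\in I$ and $k\ge0$, and $I\times I$ matrices $M_k$, with
$$\sup_{\mathcal U}|a_{\alpha,k}|+\|M_k\|\le C^{\Lambda+k}\,k!. \tag{1}$$
The functions $a_{\alpha,k}$ vanish near all wells except that of $\alpha$, and $a_{\alpha,0}=z^\alpha+O(|z|^{|\alpha|+1})$ in suitable linear coordinates. The eigenvalues of $M_0$ are the $E_\alpha$, $\alpha\in I$.

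**(b)** Put
$$u_\alpha=\chi\, e^{N\varphi}\Big(\sum_{k\le\epsilon N}N^{-k}a_{\alpha,k}\Big)\mathbf e^N,\qquad M(N)=\sum_{k\le\epsilon N}N^{-k}M_k,$$
and $Wv=\sum v_\alpha u_\alpha$ for $v\in\mathbb C^I$. If $N\ge C\Lambda$, then $W$ is injective and
$$\|NT_N(f)Wv-WM(N)v\|\le e^{-cN}\|Wv\|.$$

**(c)** Suppose also that $f^{-1}(0)=Z$, and let $N\ge C\Lambda$. Then $NT_N(f)$ has no eigenvalue on $\partial\mathbb D$ and exactly $|I|$ eigenvalues in $\mathbb D$, counted with algebraic multiplicity. Their Riesz projector $\Pi_N$ satisfies
$$\|\Pi_NS_NWv-Wv\|\le e^{-cN}\|Wv\|.$$
In the basis $(\Pi_NS_Nu_\alpha)$ of its range, the matrix of $NT_N(f)$ is within $e^{-cN}$ of $M(N)$. If $f$ is real, the eigenvalues in $\mathbb D$ can be paired with those of $M(N)$ to within $e^{-cN}$.

Up to normalisation, Deleporte's theorem is the case where $f$ is real and $\mathbb D$ is a small disc around the lowest level.

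**Corollary 2.** Let $f^{-1}(0)=Z$, and let $N$ be large.

1. Let $f\ge0$. With no arithmetic assumption, Theorem 1 describes the lowest $cN^{d/(2d+1)}$ eigenvalues and their eigenfunctions up to $O(e^{-cN})$. Under (NR) it describes the lowest $cN^{d/(d+1)}$.
2. Suppose there is one well and $|\omega\cdot k|\ge c_0|k|^{-\tau}$ for all $k\in\mathbb Z^d\setminus\{0\}$, where $c_0>0$ and $\tau\ge0$. Then each $|\alpha|\le cN^{1/(\tau+2)}$ gives a simple eigenvalue of $NT_N(f)$, equal to $\sum_{k\le\epsilon N}\lambda_{\alpha,k}N^{-k}+O(e^{-cN})$ with $\lambda_{\alpha,0}=E_\alpha$. It has an eigenfunction $u_\alpha/\|u_\alpha\|+O(e^{-cN})$.
3. For fixed $\mathbb D$, there is an integer $m\ge1$ such that the eigenvalues in $\mathbb D$ are
$$\sum_{k\le\epsilon'N}y^{(i)}_kN^{-k/m}+O(e^{-c'N}),\qquad |y_k^{(i)}|\le C'^{\,k+1}k!^{1/m},\qquad 1\le i\le|I|.$$
Here the constants may depend on $\mathbb D$.

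The quantity $\Lambda=\kappa\mu^2$ in (1) cannot in general be replaced by anything of smaller order.

**Proposition 3.** In dimension $2$ there are a quadratic part satisfying (NR) and discs $\mathbb D_j$, each containing one simple level, with the following property. For every sequence $1\le\Lambda_j'=o(\Lambda(\mathbb D_j))$, there is $f\ge0$ with a single well having this quadratic part, such that no constant $C$ gives $|M_k(\mathbb D_j)|\le C^{\Lambda'_j+k}k!$ for all $j,k$.

Finally, let $\mathcal P_h=(ih\,d+\mathbf A)^*(ih\,d+\mathbf A)$ be the Dirichlet magnetic Laplacian on a compact oriented Riemannian surface. Suppose the field $B$ has a unique minimum $b_0>0$, which is interior and non-degenerate, and that $B$ and the metric are analytic near it. Formal WKB solutions were constructed in [BR], and on surfaces in [GNRV]. Deleporte [D1, §1.1] conjectured that such series are analytic symbols.

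**Theorem 4.** For each $\ell\ge0$, the $\ell$-th formal WKB solution $e^{-S/h}\sum a_kh^k$, with eigenvalue $b_0h+h^2\sum\nu_kh^k$, can be normalised so that
$$\sup|a_k|+|\nu_k|\le C^{k+1}k!$$
on a complex neighbourhood of the minimum. Summed over $k\le\epsilon/h$ and cut off, these series give the $\ell$-th eigenvalue and normalised eigenfunction of $\mathcal P_h$ up to $O(e^{-c/h})$. The constants may depend on $\ell$.

For $d=1$ the spectral window of [R] is larger than ours, so the advance in Theorem 1 concerns $d\ge2$. We do not identify the best exponent $c$, and we do not claim that $\kappa^2\mu^3$ is optimal. The conjecture in [D1] also mentions multiscale magnetic models, which we do not treat.

### Method and tools

We invert the whole formal operator by a Neumann series on jets of order $n$, in a norm depending on $n$. This gives bounds $C^n$. For $n\approx\epsilon N$, the error made in passing from jets to sections is $(C\epsilon)^{n/2}$, which absorbs every such loss when $\epsilon$ is small. No Bergman kernel asymptotics are needed.

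The phase is constructed as in [HS, D1]. The division in §2 follows an integration by parts in [D1] and the negligible amplitudes of [BBS]. The grading and the removal of cubic terms come from Birkhoff normal forms [S, CV], and the use of Riesz projectors follows [Ka].

We use the holomorphic unstable manifold theorem and two standard forms of the Kodaira–Hörmander estimate (see [Hö]).

* **(H1)** For large $N$ and smooth sections $v$, $\|(1-S_N)v\|\le CN^{-1/2}\|\bar\partial v\|$.
* **(H2)** Let $\psi_0$ be smooth and strictly plurisubharmonic on $\mathbb C^d$, and let $\lambda(z)$ be the least eigenvalue of its Levi form. Let $\psi-\psi_0$ be plurisubharmonic. For each $\bar\partial$-closed $(0,1)$-form $g$ there is $v$ with $\bar\partial v=g$ and $\int|v|^2e^{-\psi}\le2\int\lambda^{-1}|g|^2e^{-\psi}$, provided the right side is finite.

In §§2–5, constants may change from line to line but never depend on $\mathbb D$.

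## 2. The phase and the formal operator

Work at one well, and regard $z,\bar z$ as independent variables. With $\xi=\partial_z\Phi$, the pair $(z,\xi)$ is a coordinate system in which $f$ has quadratic part $q(z,\xi)$. Consider the real-time flow $\dot z=\theta\partial_\xi f$, $\dot\xi=-\theta\partial_zf$.

Write $(z,\xi)=Y_1+iY_2$, with $Y_1,Y_2$ in the real subspace $\{\xi=\bar z\}$. Then $Y_1-iY_2=(\bar\xi,\bar z)$, so along nonzero orbits of the linearised flow
$$\frac d{dt}\big(|z|^2-|\xi|^2\big)=4\operatorname{Re}\theta\big(q(Y_1)+q(Y_2)\big)>0 .$$
Hence the origin is hyperbolic. Moreover $|z|^2-|\xi|^2$ is positive definite on the unstable subspace and negative definite on the stable one, so both have dimension $d$.

The unstable manifold is complex. It is Lagrangian and lies in $\{f=0\}$, because the flow preserves $f$ and $d\xi\wedge dz$ and contracts this manifold in negative time. It is therefore a graph $\xi=\partial\varphi(z)$, with $\varphi$ holomorphic, $\varphi=O(|z|^2)$ and $\|\varphi''(0)\|<1$. In particular
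$$\Psi=\Phi-2\operatorname{Re}\varphi$$
has positive definite real Hessian at $0$.

We now use the coordinates $(z,\eta)$, where $\eta=\partial_z\Psi=\xi-\partial\varphi$. After a linear change of $z$, with the dual change of $\eta$, we have
$$f(z,0)=0,\qquad f=Az\cdot\eta+\eta\cdot A'\eta+O(|(z,\eta)|^3),$$
where $A$ is as in §1 and $A'$ is symmetric.

### Division

Let $\pi g=g|_{\eta=0}$. Define $\sigma_i(z^\alpha\eta^\beta)=z^\alpha\eta^\beta/\eta_i$ if $i$ is the least index with $\beta_i>0$, and $\sigma_i(z^\alpha\eta^\beta)=0$ otherwise. Write $dV=\rho\,dz$, with $dz$ the Lebesgue measure, and put
$$\nabla_ig=\rho^{-1}\partial_{z_i}(\rho g)\quad(\text{derivative at fixed }\bar z),\qquad D_i=\eta_i-\hbar\nabla_i,\qquad K=\sum_i\nabla_i\sigma_i .$$
Since $1=\pi+\sum\eta_i\sigma_i$, we have
$$1=\pi+\sum_iD_i\sigma_i+\hbar K. \tag{2}$$
The range of $D_i$ consists of total derivatives:
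$$\rho\, e^{(\varphi-\Phi)/\hbar}D_ig=-\hbar\,\partial_{z_i}\big(\rho\, e^{(\varphi-\Phi)/\hbar}g\big). \tag{3}$$
The formal counterpart of $NT_N(f)$, acting on functions of $z$, is
$$\mathcal L=\sum_{k\ge0}\hbar^k\mathcal L_k,\qquad \mathcal L_ka=\pi K^{k+1}(fa).$$

For a power series $g$, put $|g|_r=\sum|g_{\alpha\beta}|r^{|\alpha|+|\beta|}$. Fix a small $r_0\le\frac12$. For $r_0\le r'<r\le2r_0$, the $\sigma_i$ are bounded for $|\cdot|_r$, and so $|Kg|_{r'}\le C|g|_r/(r-r')$. Using $k$ equal steps gives
$$|K^kg|_{r_0}\le(Ck)^k|g|_{2r_0}. \tag{4}$$

The operators $\pi$ and $\sigma_i$ commute with multiplication by functions of $z$. Hence $\mathcal L_k$ is a differential operator of order at most $k+1$. It lowers the order of vanishing at $0$ by at most $2k$, because $K$ lowers it by at most $2$ and $f$ vanishes to order $2$. Also
$$\mathcal L_0=\partial_\eta f(z,0)\cdot\partial_z+\pi Kf=H+O(z^2)\cdot\partial_z+O(z). \tag{5}$$
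To check the constant term, note that $(Kf)(0)=\operatorname{tr}A-\operatorname{tr}(\varphi''(0)A')$, which is invariant under linear changes of $z$. In the original coordinates, $\sum\partial_j\bar\partial_jq=\operatorname{tr}A-2\operatorname{tr}(\varphi''(0)A')$. Thus $(Kf)(0)=E_0$.

## 3. Formal spectral theory

Let $\mathcal A=\mathbb C[[z,\hbar]]$, and give $z^\beta\hbar^l$ the *weight* $|\beta|+2l$. Let $\mathcal A_n$ be the finite-dimensional quotient by the terms of weight $>n$, with norm
$$\|a\|_n=\sum_{|\beta|+2l\le n}|a_{\beta l}|\,n^{-l}.$$
All operators in this section are $\mathbb C[[\hbar]]$-linear and do not lower the weight. They therefore act on $\mathcal A_n$, and $\|\cdot\|_n$ also denotes their norm there. By (4),
$$\|\mathcal L\|_n\le r_0^{-n}\sum_{k\le n/2}n^{-k}\,C\,(C(k+1))^{k+1}\le C_1^{\,n}\qquad(n\ge1). \tag{6}$$

A family of series or operators is *moderate* if $\|\cdot\|_n\le C^n$ for all integers $n\ge\Lambda$, with $C$ independent of $\mathbb D$ and of the member of the family. Products of moderate families are moderate. If $a$ is a moderate series, take $n=\lceil\Lambda\rceil+|\beta|+2l$ and use $n^l\le e^nl!$ to obtain
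$$|a_{\beta l}|\le C^{\Lambda+|\beta|+l}\,l!. \tag{7}$$

**Proposition 5.**

1. For $\zeta\in\partial\mathbb D$, the inverse $R(\zeta)=(\mathcal L-\zeta)^{-1}$ exists and is moderate. So is $\Pi=-\frac1{2\pi i}\oint_{\partial\mathbb D}R(\zeta)\,d\zeta$.
2. The range of $\Pi$ has a moderate $\mathbb C[[\hbar]]$-basis $(a_\alpha)$, indexed by the $\alpha\in I$ belonging to this well, with $a_\alpha|_{\hbar=0}=z^\alpha+O(|z|^{|\alpha|+1})$. There is a moderate operator $\Gamma$ with $\Gamma a_\alpha=z^\alpha$.
3. If $\sum b_\alpha(\hbar)a_\alpha$ is moderate, so are the $b_\alpha$.

*Proof.* **Step 1: conjugation.** For $w\ge0$, let $\mathfrak g_w$ be the span of the operators
$$\hbar^kz^\alpha\partial^\beta,\qquad |\beta|\le k+1,\qquad 2k+|\alpha|-|\beta|=w .$$
These raise the weight by $w$. They satisfy $k+|\alpha|\le w+1$ and $|\beta|\le w+2$, so there are at most $C^{w+1}$ of them. Each has $\|\cdot\|_n\le n^{|\beta|-k}\le n$. Moreover $[\mathfrak g_w,\mathfrak g_{w'}]\subset\mathfrak g_{w+w'}$.

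By §2, $\mathcal L\in\prod_w\mathfrak g_w$. Its component in $\mathfrak g_0$ is $H$ plus a combination of the commuting operators $\hbar\partial_i\partial_j$. On their span, $\operatorname{ad}H$ has the nonzero eigenvalues $-(\omega_i+\omega_j)$. So there is $G_0$ in this span such that $e^{-G_0}\mathcal Le^{G_0}$ has component $H$ in $\mathfrak g_0$.

On $\mathfrak g_1$, the eigenvalues of $\operatorname{ad}H$ are among
$$\pm\omega_i,\qquad\pm(\omega_i+\omega_j-\omega_k),\qquad-(\omega_i+\omega_j+\omega_k).$$
Under (NR) they are nonzero, so a further conjugation by $e^{G_1}$, with $G_1\in\mathfrak g_1$, removes the component in $\mathfrak g_1$. In that case put $p=2$. Otherwise put $G_1=0$ and $p=1$. In both cases
$$\Lambda^{p/2}=\kappa\mu^{1+p/2}.$$
With $U=e^{G_0}e^{G_1}$, we have $\|U^{\pm1}\|_n\le e^{Cn}$ and
$$U^{-1}\mathcal LU=H+V,\qquad V=\sum_{w\ge p}V_w,\qquad V_w\in\mathfrak g_w .$$
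By (6), $\|V\|_n\le C^n$ for all $n\ge1$.

**Step 2: the coefficients of $V$.** Write $V=\sum c_{k\alpha\beta}\hbar^kz^\alpha\partial^\beta$. Then
$$\beta!\sum_{k,\alpha}c_{k\alpha\beta}\hbar^kz^\alpha=\sum_{\nu\le\beta}\binom\beta\nu(-z)^{\beta-\nu}V(z^\nu).$$
For a term of $V_w$, the monomial $\hbar^kz^\alpha$ has weight $w+|\beta|\le4w$. Taking the norm with $n=4w$ gives $\beta!\,|c_{k\alpha\beta}|n^{-k}\le2^{|\beta|}C^n$. Since $n^{|\beta|}\le e^{dn}\beta!$, it follows that
$$|c_{k\alpha\beta}|\le C^w\,w^{k+1-|\beta|}. \tag{8}$$

**Step 3: a norm in which $V$ is relatively small.** Fix $n\ge\Lambda$, and let $t=c_1n^{-1/2}$, where $c_1\in(0,1)$ is a small constant chosen below. Give $\mathcal A_n$ the weighted $\ell^1$ norm with
$$\|z^\nu\hbar^l\|_*=t^{|\nu|+2l}\sqrt{|\nu|!}\,.$$
It satisfies
$$c_1^ne^{-n/2}\|a\|_n\le\|a\|_*\le\|a\|_n. \tag{9}$$

Let $a=z^\nu\hbar^l$ and $j=|\nu|$. A monomial operator in $\mathfrak g_w$ either kills $a$ or multiplies its norm by at most
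$$t^w\frac{j!}{(j-|\beta|)!}\Big(\frac{(j+|\alpha|-|\beta|)!}{j!}\Big)^{1/2}\le t^w(j+w+1)^{(|\alpha|+|\beta|)/2}.$$
We have $\frac12(|\alpha|+|\beta|)+k+1-|\beta|=1+\frac w2$, and only $j,w\le n$ occur. So (8) gives
$$\frac{\|Va\|_*}{\|a\|_*}\le\sum_{w=p}^n(Ct)^w(j+w+1)^{1+w/2}\le C'\,t^p(j+1)^{1+p/2}. \tag{10}$$
For the last inequality, use
$$(j+w+1)^{1+w/2}\le\big((j+1)(w+1)\big)^{1+p/2}(3n)^{(w-p)/2}.$$
The resulting series converges for small $c_1$, and $C'$ does not depend on $c_1$.

The operator $R_0(\zeta)=(H-\zeta)^{-1}$ preserves $j$ and $l$, so $\|R_0(\zeta)\|_*\le\gamma(\zeta)$. Put $c_2=\min_i\operatorname{Re}(\theta\omega_i)$. In degree $j$, the diagonal entries of $H$ have modulus at least $c_2j-|E_0|$, and its off-diagonal part has norm at most $c_2j/2$. Hence there is an integer $C_0$ such that, for $|\zeta|\le\mu$, $R_0(\zeta)$ has norm at most $C/j$ in degree $j\ge C_0\mu$. In particular $|\alpha|\le C_0\mu$ for $\alpha\in I$.

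Treating $j<C_0\mu$ and $j\ge C_0\mu$ separately, (10) gives, on $\partial\mathbb D$,
$$\|VR_0\|_*\le Ct^p\max\big(\kappa\mu^{1+p/2},\,n^{p/2}\big)\le Cc_1^p .$$
For small $c_1$ this is at most $\frac12$. Then $R'=(H+V-\zeta)^{-1}$ exists and $\|R'\|_*\le2\gamma(\zeta)$.

**Step 4: projectors.** Let $\Pi_0$ and $\Pi'$ be the Riesz projectors of $H$ and $H+V$ for $\mathbb D$. The first is the coordinate projection onto the monomials $z^\alpha\hbar^l$ with $\alpha\in I$. Since $R'-R_0=-R'VR_0$,
$$\|(\Pi'-\Pi_0)\Pi_0\|_*\le Ct^p\mu^{1+p/2}\oint\gamma^2|d\zeta|\le Cc_1^p\le\tfrac12,$$
after a last reduction of $c_1$, which is now fixed. Thus
$$\Omega=\Pi'\Pi_0(\Pi_0\Pi'\Pi_0)^{-1}$$
is defined on $\operatorname{Ran}\Pi_0$, with $\|\Omega\|_*\le3$ and $\Pi_0\Omega=1$.

Since $V$ strictly raises the weight, $H+V$ and $H$ have the same characteristic polynomial on $\mathcal A_n$. So $\Omega$ is a bijection onto $\operatorname{Ran}\Pi'$. For the same reason, $\Omega z^\alpha-z^\alpha$ has weight $>|\alpha|$.

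These operators commute with $\hbar$ and are compatible with the maps $\mathcal A_{n+1}\to\mathcal A_n$. They therefore define operators on $\mathcal A$. Put
$$R=UR'U^{-1},\qquad a_\alpha=U\Omega z^\alpha,\qquad \Gamma=\Pi_0U^{-1}.$$
Assertions 1 and 2 follow from (9), from $\kappa,\mu\le n$, and from $e^{G_0}\equiv1$ modulo $\hbar$.

For assertion 3, let $a=\sum b_\alpha a_\alpha$, so that $\Gamma a=\sum b_\alpha z^\alpha$. With $n'=(C_0+1)n$, we have $\|b_\alpha\|_n\le(C_0+1)^n\|\Gamma a\|_{n'}$. ∎

**Proof of Theorem 1(a).** Write $a_\alpha=\sum\hbar^ka_{\alpha,k}$, and define $M=\sum\hbar^kM_k$ by $\mathcal La_\alpha=\sum_\beta M_{\beta\alpha}a_\beta$. The entries of $M$ are moderate by Proposition 5(3), and $|I|\le C\mu^d$. So (7) gives, for some $r_1\le r_0$ independent of $\mathbb D$,
$$|a_{\alpha,k}|_{r_1}+\|M_k\|\le C^{\Lambda+k}k!. \tag{11}$$
The matrix $M$ represents $\Pi_0(H+V)\Omega$. Hence $M_0$ is block triangular with respect to the degree, with the diagonal blocks of $H$. For several wells, take direct sums. ∎

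## 4. From series to sections

From now on all objects are direct sums over the wells. At each well, take for $\mathcal U$ a ball of radius less than $r_1$ on which $\Psi$ is uniformly convex and $(z,\eta)$ stays in the polydisc of radius $r_0$. Fix $\chi$, with $0\le\chi\le1$. Put
$$T=NT_N(f),\qquad n=2\lfloor\epsilon N\rfloor,\qquad s=(n/N)^{1/2}\le\sqrt{2\epsilon}.$$

All assertions below hold for all sufficiently small $\epsilon$, all $N\ge N_0(\epsilon)$, and all discs with $\Lambda\le n$. In particular $\mu\le\sqrt n$. **Until $\epsilon$ is fixed, the constants $C,c$ do not depend on $\epsilon$.**

Call a quantity *tame* if it is at most $C^n$, and *negligible* if it is at most $(Cs)^n$. Write $u\approx v$ if $\|u-v\|$ is negligible. Then:

* powers of $N$ are tame, and hence so are $|I|$ and the length of $\partial\mathbb D$;
* $e^{-cN}$ is negligible, because $s^n=\exp(-Ns^2\log(1/s))$;
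* the product of a tame quantity and a negligible one is negligible.

Only finitely many such estimates occur. At the end we fix $\epsilon$ so small that each negligible quantity is at most $e^{-n}$. Since $\Lambda\ge1$, both conditions on $N$ then follow from $N\ge C\Lambda$.

Define
$$Jg=\chi e^{N\varphi}g\,\mathbf e^N,\qquad \operatorname{ev}a=\sum_{|\beta|+2l\le n}a_{\beta l}z^\beta N^{-l},\qquad \mathcal Ja=S_NJ\operatorname{ev}a .$$
Note that $|Jg|=\chi|g|e^{-N\Psi/2}$.

If a series $b$ contains only terms of weight $>n$, then
$$\big\|J\big(b|_{\hbar=1/N}\big)\big\|\le(Cs)^n\sum|b_{\beta l}|\,r_1^{|\beta|}n^{-l}. \tag{12}$$
Indeed, with $j=\min(|\beta|,n)$, we have on $\mathcal U$
$$|z^\beta|e^{-N\Psi/2}\le r_1^{|\beta|}(|z|/r_1)^je^{-cN|z|^2}\le r_1^{|\beta|}(Cs)^j,$$
while $N^{-l}=s^{2l}n^{-l}$ and $j+2l\ge n$.

**Lemma 6.** Uniformly for $a\in\mathcal A$ and $b\in\mathbb C[[\hbar]]$ with $\|a\|_n,\|b\|_n\le1$, we have $\|\mathcal Ja\|\le C$ and
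$$\mathcal Ja\approx J\operatorname{ev}a,\qquad \mathcal J(ba)\approx(\operatorname{ev}b)\,\mathcal Ja,\qquad T\mathcal Ja\approx\mathcal J\mathcal La .$$

*Proof.* The norm bound is clear. The first relation follows from (H1), because $\Psi\ge c$ on the support of $d\chi$. The second follows from (12), applied to the part of weight $>n$ in the product of the truncations of $a$ and $b$.

For the third, it suffices to treat $a=z^\nu\hbar^l$ of weight at most $n$, with error $(Cs)^nn^{-l}$. Put $g=fz^\nu$, so that $\pi g=0$. Iterating (2) with $\hbar=1/N$ gives
$$Ng=\sum_{k<n}N^{-k}\mathcal L_kz^\nu+N\sum_iD_ig_i+N^{-n}K^{n+1}g,\qquad g_i=\sum_{k\le n}N^{-k}\sigma_iK^kg .$$
By (4), $N^{-k}|K^kg|_{r_0}\le C(Cs^2)^k$ for $k\le n+1$. So the $g_i$ are bounded, and the last term is negligible.

For $v=v_0\mathbf e^N\in\mathcal H_N$, (3) and an integration by parts give
$$N\langle JD_ig_i,v\rangle=\int(\partial_{z_i}\chi)\,g_i\,e^{N(\varphi-\Phi)}\,\bar v_0\,\rho\,dz=O(e^{-cN})\|v\| .$$
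Together with the first relation, this shows that $T\mathcal Ja$ equals $S_NJ\sum_{k<n}N^{-k-l}\mathcal L_kz^\nu$ up to the required error.

Finally, $\sum_{k<n}\hbar^{k+l}\mathcal L_kz^\nu$ agrees with $\mathcal La$ up to weight $n$. Its remaining terms are controlled by (12), since (4) gives $\sum_{k<n}n^{-k}|\mathcal L_kz^\nu|_{r_0}\le C^n$. ∎

**Proof of Theorem 1(b).** Put $\mathcal Wv=\sum v_\alpha\mathcal Ja_\alpha$. Lemma 6, (11) and (12) give
$$W\approx\mathcal W,\qquad T\mathcal W\approx\mathcal WM(N). \tag{13}$$
Since $T$ and $M(N)$ have tame norms, it remains to prove
$$\|\mathcal Wv\|\ge C^{-n}|v|. \tag{14}$$

Normalise $\sum|v_\alpha|=1$. Let $a=\sum v_\alpha a_\alpha$ and $P=\operatorname{ev}a$, and view $P$ as an element of $\mathcal A$ independent of $\hbar$. Note that $|z^\beta N^{-l}|_s=s^{|\beta|+2l}n^{-l}$, and that $\Gamma$ does not lower the weight. Checking on monomials, we obtain
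$$|\operatorname{ev}(\Gamma P)|_s\le\|\Gamma\|_n|P|_s,\qquad |\operatorname{ev}(\Gamma P)-\operatorname{ev}(\Gamma a)|_s\le s^n\|\Gamma\|_n\|a\|_n .$$
The second inequality holds because the difference is the value at $\hbar=1/N$ of terms of weight $>n$.

Now $\operatorname{ev}(\Gamma a)=\sum v_\alpha z^\alpha$, whose norm $|\cdot|_s$ is at least $s^{C_0\sqrt n}\ge2^{-n}$ for $N\ge N_0(\epsilon)$. Hence $|P|_s\ge C^{-n}$.

On the polydisc of radius $3s$ we have $\chi=1$ and $N\Psi\le Cn$. Cauchy's inequalities there give $|P|_s\le Cs^{-d}e^{Cn}\|JP\|$. Since $JP\approx\mathcal Wv$, this proves (14). ∎

## 5. Completeness

Assume $f^{-1}(0)=Z$. Since $T$ need not be normal, quasimodes alone do not locate its spectrum. We first show that every low-energy section is close to a polynomial times $e^{N\varphi}$.

**Lemma 7.** Let $u\in\mathcal H_N$ satisfy $\|u\|=1$ and $\|T^*u\|\le\mu+1$. There is a polynomial $P$, one for each well, with $\deg P\le n$ and $\|P\|_n$ tame, such that $|\langle\mathcal JP,u\rangle|\ge\frac12$.

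*Proof.* **Localisation.** Gluing the constants $\theta$ near the wells to $\bar f$ by a partition of unity gives a smooth function $g$ with $\operatorname{Re}(gf)\ge c\operatorname{dist}(\cdot,Z)^2$. We have
$$\int gf|u|^2\,dV=\langle S_Ngu,S_N\bar fu\rangle+\langle(1-S_N)gu,(1-S_N)\bar fu\rangle .$$
The first term is $O(\mu/N)$ by hypothesis, and the second is $O(1/N)$ by (H1). Therefore $\|\operatorname{dist}(\cdot,Z)u\|\le CN^{-1/4}$.

Let $t=N^{-1/8}$. At each well let $\chi_t$ be a cutoff supported in $|z|<t$, equal to $1$ on $|z|\le t/2$, with gradient $O(1/t)$. Then
$$\|u-\chi_tu\|\le CN^{-1/8}. \tag{15}$$

**A weight of logarithmic growth.** Work at one well. Let $\vartheta=c_3t^2\log(1+|z|^2/t^2)$. Its real Hessian is $O(c_3)$ uniformly in $t$. For small fixed $c_3>0$, the function $\Psi_1=\Psi-\vartheta$ is thus uniformly convex on $\mathcal U$.

For $|y|\le t$, put $l_y(z)=2\partial\Psi_1(y)\cdot(z-y)$. Then $|l_y(z)|\le Ct|z-y|$, and on $\mathcal U$
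$$\Psi_1(z)\ge\Psi_1(y)+\operatorname{Re}l_y(z)+c|z-y|^2 .$$
With $b=C_2t^2$ and $C_2$ a large constant, define on $\mathbb C^d$
$$\Theta(z)=\vartheta(z)+\max_{|y|\le t}\Big(\Psi_1(y)+b\log\big|1+l_y(z)/b\big|\Big).$$
The maximum is continuous and plurisubharmonic. The inequality $\log|1+w|\le\operatorname{Re}w+\frac12|w|^2$ gives $\Theta\le\Psi$ on $\mathcal U$. Taking $y=z$ gives $\Theta=\Psi$ on $|z|\le t$. Also $\Theta\le Ct^2\log(2+|z|/t)$ everywhere.

**Approximation.** Write $u=e^{N\varphi}F\mathbf e^N$ on $\mathcal U$. The Levi form of $\vartheta$ is at least $c_3/4$ on $|z|\le t$. By (H2) there is $v$ with
$$\bar\partial v=F\bar\partial\chi_t,\qquad\int_{\mathbb C^d}|v|^2e^{-N\Theta}\le\frac C{Nt^2}.$$
The function $P=\chi_tF-v$ is entire, and $\int|P|^2e^{-N\Theta}\le C$. The mean value inequality on unit balls gives
$$|P(z)|\le C\big(2+(|z|+1)/t\big)^{CNt^2}.$$
So $P$ is a polynomial of degree at most $CN^{3/4}\le n$, and $\|P\|_n\le\exp(CN^{3/4}\log N)$ is tame.

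Since $\Theta\le\Psi$ on $\mathcal U$, we have $\|JP-\chi_tu\|=\|Jv\|\le CN^{-3/8}$. With (15), this gives $\langle\mathcal JP,u\rangle=\langle JP,u\rangle=1+O(N^{-1/8})$. ∎

**Proof of Theorem 1(c).** *The resolvent is tame.* Let $\zeta\in\partial\mathbb D$. By Lemma 6 and Proposition 5,
$$(T-\zeta)\mathcal JR(\zeta)\approx\mathcal J \tag{16}$$
as operators from $\mathcal A_n$ to $\mathcal H_N$.

Suppose $u\in\mathcal H_N$ satisfies $\|u\|=1$ and $\|(T-\zeta)^*u\|\le1$, and take $P$ from Lemma 7. Then
$$\tfrac14\le|\langle\mathcal JR(\zeta)P,(T-\zeta)^*u\rangle|\le C^n\|(T-\zeta)^*u\| .$$
As $\mathcal H_N$ is finite-dimensional, $(T-\zeta)^{-1}$ exists and has tame norm.

*An exactly invariant subspace.* By (14), $\mathcal W$ has a left inverse $\mathcal W^-$ of tame norm. Put
$$\widetilde T=T-\big(T\mathcal W-\mathcal WM(N)\big)\mathcal W^- .$$
By (13), $\widetilde T\approx T$. Also $\widetilde T\mathcal W=\mathcal WM(N)$, so $\mathcal E=\operatorname{Ran}\mathcal W$ is invariant under $\widetilde T$.

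The resolvent of $\widetilde T$ on $\partial\mathbb D$ is tame, and its Riesz projector satisfies $\widetilde\Pi\approx\Pi_N$. Replace $T$ by $\widetilde T$ in (16), multiply by $(\widetilde T-\zeta)^{-1}$ and integrate. This gives
$$\widetilde\Pi\mathcal J\approx\mathcal J\Pi. \tag{17}$$

*We claim that $\operatorname{Ran}\widetilde\Pi=\mathcal E$.* By (17), $\widetilde\Pi\mathcal W\approx\mathcal W$. By (14), the restriction of $1-\widetilde\Pi$ to $\mathcal E$ is then a projector of norm less than $1$, so it vanishes. Thus $\mathcal E\subset\operatorname{Ran}\widetilde\Pi$.

Suppose the inclusion is strict. Then $\widetilde T$ has an eigenvalue $\lambda\in\mathbb D$ on $\mathcal H_N/\mathcal E$. So there is a unit vector $u\perp\mathcal E$ with $\widetilde T^*u=\bar\lambda u$. It satisfies $\widetilde\Pi^*u=u$ and $\|T^*u\|\le\mu+1$. With $P$ from Lemma 7,
$$\langle\mathcal JP,u\rangle=\langle\widetilde\Pi\mathcal JP,u\rangle\approx\langle\mathcal J\Pi P,u\rangle .$$
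Proposition 5(3), applied to the series $\Pi z^\nu$, shows that $\Pi P=\sum b_\alpha a_\alpha$ with $\|b_\alpha\|_n$ tame. By Lemma 6,
$$\mathcal J\Pi P\approx\sum(\operatorname{ev}b_\alpha)\,\mathcal Ja_\alpha\in\mathcal E .$$
Hence $\langle\mathcal JP,u\rangle$ is negligible, contradicting Lemma 7. The claim follows.

*Conclusion.* Since $\|\Pi_N-\widetilde\Pi\|<1$, the rank of $\Pi_N$ is $|I|$. The map $\mathcal V=\Pi_NS_NW$ satisfies $\mathcal V\approx\mathcal W\approx W$. It is therefore a bijection onto $\operatorname{Ran}\Pi_N$ with tame inverse, and (13) gives $\mathcal V^{-1}T\mathcal V\approx M(N)$.

Let $f$ be real. Then $\mathcal VM(N)\mathcal V^{-1}$ differs from the self-adjoint operator $T|_{\operatorname{Ran}\Pi_N}$ by an operator of negligible norm $\delta$. Along the segment joining the two operators, all eigenvalues stay within $\delta$ of the spectrum of the latter. By continuity of eigenvalues, the two spectra can be paired to within $2|I|\delta$.

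Fixing $\epsilon$ as described in §4 completes the proof of Theorem 1. We take it small enough that also $C\epsilon\le\frac12$, for the constant $C$ in (11). ∎

## 6. Consequences and optimality

**Proof of Corollary 2.** (1) The levels are positive. For large $E$, the interval $[E,E+1]$ contains $O(E^{d-1})$ of them, so it contains a point $E'$ with $\operatorname{dist}(E',\Sigma)\ge cE^{1-d}$.

Take $\mathbb D=\{|\zeta|<E'\}$. On its boundary, $\operatorname{dist}(\zeta,\Sigma)\ge c(E^{1-d}+|\zeta-E'|)$, so $\kappa\le CE^{d-1}$. Thus $\Lambda\le CE^{2d+1}$ in general, and $\Lambda\le CE^{d+1}$ under (NR). Since $|I|\asymp E^d$, the assertion follows.

(2) The hypothesis implies (NR), and that the $\omega_j$ are distinct, so $A$ is diagonal. Levels $E_\beta$ within distance $1$ of $E_\alpha$ have $|\beta|\le C(1+|\alpha|)$. So $E_\alpha$ is at distance at least $c(1+|\alpha|)^{-\tau}$ from the other levels. A disc of half that radius has $I=\{\alpha\}$ and $\Lambda\le C(1+|\alpha|)^{\tau+2}$.

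(3) By the Newton–Puiseux theorem, for some $m$ the polynomial $F(y)=\det(y-\sum M_kt^{mk})$ splits over $\mathbb C[[t]]$. Its coefficients lie in the ring $\mathcal G$ of series with $|y_k|\le C^{k+1}k!^{1/m}$ for some $C$.

An element of $\mathcal G$ divisible by $t$ has its quotient in $\mathcal G$. A series lies in $\mathcal G$ exactly when, for some $c>0$, the submultiplicative seminorms
$$\|y\|_{n,c}=\sum_{k\le n}|y_k|(cn^{-1/m})^k$$
are bounded in $n$.

We show that each root $y$ lies in $\mathcal G$. Replacing $F$ by one of its derivatives, assume that $y$ is a simple root. Let $e$ be the order of vanishing of $F'(y)$, and write $y=y_*+t^{e+1}w$ with $y_*$ a polynomial. Expanding $F$ at $y_*$ and dividing by $t^{2e+1}$ gives
$$w=w(0)+tQ(w),\qquad Q\in\mathcal G[w].$$
Iteration of this equation from $w(0)$ converges $t$-adically to $w$. For small $c$ independent of $n$, it preserves the ball $\|w\|_{n,c}\le|w(0)|+1$. Hence $y\in\mathcal G$.

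Now truncate at $n=\lfloor\epsilon'N\rfloor$ and set $t=N^{-1/m}$. For small $\epsilon'$, this operation respects the product of two series $y,y'$ up to an error $(\epsilon'^{1/m}/c)^n\|y\|_{n,c}\|y'\|_{n,c}$. By (11), the change of truncation alters $M(N)$ by $O(e^{-c'N})$.

Therefore the characteristic polynomial of $T|_{\operatorname{Ran}\Pi_N}$ is within $O(e^{-c'N})$ of the monic polynomial whose roots are the summed series. Both have bounded coefficients, and roots are Hölder continuous in the coefficients. ∎

**Proof of Proposition 3.** Take a flat product of two elliptic curves, so that locally $\Phi=|z|^2$ and $\rho$ is constant. Let $(p_j,q_j)$ be the positive integer solutions of $p^2-2q^2=1$, in increasing order. For $t\in[-1,1]^{\mathbb N}$, let
$$f_t=|z_1|^2+\sqrt2|z_2|^2+|z_1|^4+\sum_j2t_j\operatorname{Re}\big(z_1^{p_j}\bar z_2^{q_j}\big)$$
near $0$, extended smoothly so as to be positive elsewhere. Let $\mathbb D_j$ have centre $E_{(p_j,0)}$ and radius $c/p_j$. Since $\sqrt2$ is badly approximable, for small $c$ this disc contains one level and $\Lambda(\mathbb D_j)\asymp p_j^3$.

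Here $\varphi=0$ and $\eta=\bar z$. A term $z^\alpha\bar z^\beta$ of $f_t$ contributes $\hbar^{|\beta|-1}\partial^\beta\circ z^\alpha$ to $\mathcal L$. By Proposition 5, the scalar series $M$ for $\mathbb D_j$ is the unique formal eigenvalue of $\mathcal L$ with constant term $E_{(p_j,0)}$. Each $t_i$ multiplies a term that strictly raises the weight. So $M_k(\mathbb D_j)$ is a polynomial of degree at most $2k$ in finitely many $t_i$.

Suppose that the bound $C^{\Lambda'_j+k}k!$ holds for every $t$, with $C$ depending on $t$. By Baire's theorem it holds with a single $C$ on a set where $t_1,\dots,t_{j_0}$ range over intervals of positive length and the other $t_i$ are free. By Chebyshev's bound on the growth of polynomials, it also holds for $t_1=\dots=t_{j_0}=0$, with a larger $C$.

Fix $j>j_0$, and set $t_i=0$ for all $i\ne j$. By Markov's inequality, the coefficient of $t_j^2$ in $M_k(\mathbb D_j)$ obeys a bound of the same form, with $C$ independent of $j$ and $k$.

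Write $p=p_j$ and $q=q_j$. The span of $z_1^p$ and $z_2^q$ is now invariant under $\mathcal L$. If $e_1,e_2$ are the diagonal entries of $\mathcal L$ on it, then
$$(M-e_1)(M-e_2)=t_j^2\,p!\,q!\,\hbar^{p+q-2},\qquad e_1-e_2=\delta+\hbar\, p(p+3),$$
where $\delta=p-\sqrt2q\in(0,1/p)$. The coefficient of $t_j^2$ in $M$ is thus $p!\,q!\,\hbar^{p+q-2}/(e_1-e_2)$. For $k\ge2p$, its coefficient of $\hbar^k$ has modulus at least $p^{3(k-2p)}$.

Take $k=\lfloor p^3/(3C)\rfloor$, so that $C^kk!\le(p^3/3)^k$. We obtain $3^kp^{-6p}\le C^{\Lambda_j'}$ for all large $j$, which contradicts $\Lambda_j'=o(p_j^3)$. ∎

## 7. Magnetic wells: proof of Theorem 4

**Reduction.** Choose an analytic isothermal coordinate at the minimum, with metric $\rho|dz|^2$ and $\rho(0)b_0=2$. Choose a real-valued analytic $\Phi=|z|^2+O(|z|^3)$ with $\partial\bar\partial\Phi=\rho B/2$. In the local gauge $\mathbf A=\frac12(\Phi_x\,dy-\Phi_y\,dx)$,
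$$\mathcal P_h=hB+\rho^{-1}(-2h\partial+\partial\Phi)(2h\bar\partial+\bar\partial\Phi).$$
Apply §2 with $d=1$, $\hbar=h$ and $f=B-b_0$, and put $S=\Phi/2-\varphi$. This is the phase of [BR]: the curve $\eta=0$ is the branch $\bar z=w(z)$ of $\{B=b_0\}$ with $|w'(0)|<1$.

Since $\bar\partial=\frac12\rho B\,\partial_\eta$, we have $e^{S/h}\mathcal P_he^{-S/h}=h(B+2DB\partial_\eta)$. The formal eigenvalue equation, with eigenvalue $b_0h+h^2\nu$, is therefore
$$2DB\partial_\eta a+(f-h\nu)a=0,\qquad a\in\mathbb C[[z,\eta,h]],\quad\nu\in\mathbb C[[h]]. \tag{18}$$
The $\ell$-th WKB solution is the one with $a|_{h=0}\ne0$ and $\nu(0)=E_\ell$. We show that it exists, is unique up to a scalar series, and is an analytic symbol.

Put $Q=(1-hK)^{-1}$. By (2), each $g$ decomposes as $\pi Qg+D\sigma Qg$. A decomposition $g_0(z,h)+Dg_1$ is unique, as one sees at the lowest power of $h$. Hence (18) is equivalent to
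$$2B\partial_\eta a=-\sigma Q(f-h\nu)a,\qquad \pi Q(Kf-\nu)a=0,$$
where $f$ acts by multiplication. Equivalently,
$$(1-\pi)a=X_\nu a,\qquad(H-\nu)\pi a=Y_\nu a, \tag{19}$$
with
$$X_\nu=-\tfrac12\int_0^\eta B^{-1}\sigma Q(f-h\nu),\qquad Y_\nu=-(\mathcal L-H)\pi-\pi Q(Kf-\nu)X_\nu .$$

Give $z^i\eta^jh^l$ the *order* $i+j+3l$. Then $hK$ strictly raises the order, while $Kf$ and $\int_0^\eta B^{-1}\sigma$ do not lower it. Since $\mathcal L-H=(\mathcal L_0-H)+\pi Q(hK)Kf$, it follows from (5) that $X_\nu$ and $Y_\nu$ strictly raise the order.

**Existence and uniqueness.** By (19), the lowest-order part of a solution is a multiple of some $z^\ell h^l$. The same argument modulo $h$ shows that $l=0$. After dividing by the coefficient of $z^\ell$, which is a unit of $\mathbb C[[h]]$, we may write
$$a=z^\ell+a',\qquad\nu=E_\ell+\nu'.$$
Here $a'$ has order $>\ell$ and contains no monomial $z^\ell h^l$, and $\nu'(0)=0$. The system becomes
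$$(1-\pi)a'=X_\nu a,\qquad(H-E_\ell)\pi a'-\nu'z^\ell=\nu'\pi a'+Y_\nu a. \tag{20}$$
We have $(H-E_\ell)z^i=\omega(i-\ell)z^i$. The terms of a given order on the right involve only terms of lower order in $a'$ and $\nu'z^\ell$. So (20) has exactly one solution.

**Growth.** For $n>\ell$ and small $r>0$, define the submultiplicative seminorms
$$\|g\|=\sum_{i+j+3l\le n}|g_{ijl}|\,r^{i+j+3l}n^{-l},\qquad \|g\|'=\sum_{i+j+3l\le n}(1+i+j)\,|g_{ijl}|\,r^{i+j+3l}n^{-l}.$$
On a monomial, and before truncation, the operators $\sigma$, $\nabla$, $\int_0^\eta$ and $h$ multiply either norm by at most $r^{-1}$, $C(1+i+j)r^{-1}$, $2r$ and $r^3/n$ respectively. Also $\|f\|'\le Cr^2$ and $\|B^{-1}\|'\le C$.

Consequently, with constants independent of $n$ and $r$, the operator $hK$ has norm at most $Cr$ for both seminorms, $Q$ has norm at most $2$, and $\|Kfg\|\le C\|g\|'$. Together with (5), this gives
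$$\|X_\nu g\|'+\|Y_\nu g\|\le Cr\|g\|'\qquad\text{whenever }\|\nu'\|\le1 .$$

Put $x(r)=r^{-\ell}(\|a'\|'+\|\nu'z^\ell\|)$. Only the terms of $\nu'$ of order at most $n-\ell$ affect (20) up to order $n$, and their norm is $r^{-\ell}\|\nu'z^\ell\|$. Thus (20) gives
$$x(r)\le C_3\big(r+x(r)^2\big)\qquad\text{whenever }x(r)\le1,$$
with $C_3\ge1$ independent of $n$ and $r$.

The function $x$ is continuous and tends to $0$ as $r\to0$. The inequality prevents it from taking the value $1/(2C_3)$ for small $r<1/(4C_3^2)$. So $x(r_*)\le1$ for some $r_*>0$ independent of $n$. Taking $n=\ell+1+i+j+3l$ and using $n^l\le e^nl!$, we obtain
$$|a_{ijl}|\le C^{1+i+j+l}\,l!,\qquad|\nu_l|\le C^{1+l}\,l!.$$
These are the claimed bounds.

**Summation.** Truncate both series at $k\le\epsilon/h$. Equation (18) is a differential equation, and its residual contains only powers $h^k$ with $\epsilon/h<k\le2\epsilon/h+1$. On a fixed neighbourhood of $0$, the corresponding terms are bounded by $C^{k+1}k!\,h^k$. For small $\epsilon$, their sum is $O(e^{-c/h})$.

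Since $\operatorname{Re}S=\Psi/2\ge c|z|^2$, the cutoff also causes an exponentially small error. The rescaling $z=h^{1/2}w$ shows that the quasimode has norm at least $ch^{(\ell+1)/2}$.

Helffer and Kordyukov [HK, Theorem 1.1] proved that, for each $j\ge0$, the $j$-th eigenvalue of $\mathcal P_h$ is
$$b_0h+\Big(\frac{2j\sqrt{\det\mathsf H}}{b_0}+\frac{(\operatorname{tr}\mathsf H^{1/2})^2}{2b_0}\Big)h^2+o(h^2),\qquad \mathsf H=\tfrac12\operatorname{Hess}B(0).$$
The coefficient of $h^2$ is $E_j$, because here $\omega=2\sqrt{\det\mathsf H}/b_0$ and $\partial\bar\partial q=\operatorname{tr}\mathsf H/b_0$. So the $\ell$-th eigenvalue is simple and at distance at least $ch^2$ from the others. The spectral theorem completes the proof. ∎
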